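\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}

\begin{document}

\title[Equivalence of ensembles with noncommuting charges]
{Equivalence of the microcanonical ensemble and the non-Abelian
thermal state on quantum lattice systems}
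\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-range quantum spin systems that are invariant under a compact
connected Lie group, so that the conserved charges need not commute. Assuming
exponential decay of correlations, we prove that the microcanonical ensemble of
a charge sector agrees with the non-Abelian thermal state on local observables
up to an error of order $1/N$. The energy window is smooth and its width may
stay bounded. The rate is optimal, and it is uniform up to the walls of the Weyl
chamber, singlets included. This extends the microcanonical derivation of Yunger
Halpern, Faist, Oppenheim \& Winter from independent subsystems to interacting
ones. For $SU(2)$ it excludes, at the level of averages over an energy window,
the anomalous $N^{-1/2}$ corrections proposed by Murthy et al. The main tool is
a decay estimate for the joint characteristic function of energy and charges,
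which holds at every temperature and in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the equivalence of ensembles when the conserved quantities
do not commute. We consider a quantum spin system on $N$ sites whose Hamiltonian
$H$ is invariant under a compact connected Lie group $G$. Every element $X$ of
the Lie algebra $\fg$ gives a conserved charge $Q(X)$. The basic example is the
Heisenberg model, where the charges are the components of the total spin.

We compare two ensembles. The first is the \emph{non-Abelian thermal state}
\[
\rho\ \propto\ \exp\big(-\beta H+Q(\mu)\big),\qquad \beta\ge0,\quad \mu\in\fg .
\]
The second should describe an isolated system with prescribed energy and
charges. Noncommuting charges cannot all be fixed. The natural substitute for a
joint eigenspace is the space of highest weight vectors of a given weight
$\lambda$, on which the Cartan charges are sharp and the other charges have
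variance $O(N)$. If $P_\lambda$ projects onto this space and $F$ is an energy
window, the \emph{microcanonical ensemble} is
\[
\omega\ \propto\ e^{-\beta H}F(H-E)\,P_\lambda .
\]
For $SU(2)$, the projection fixes $\mathbf S^2=j(j+1)$ and $S^z=j$. Precise
definitions are given in Section~\ref{s_setting}.

The problem of deriving $\rho$ from a microcanonical ensemble goes back to
Balian \& Balazs~\cite{BB}; see the review~\cite{Maj}. Yunger Halpern, Faist,
Oppenheim \& Winter~\cite{YFOW} solved it for $N$ non-interacting copies of a
system, using approximate microcanonical subspaces. They bound the relative
entropy, averaged over the copies, by $O(N^{-1/2})$ plus a tolerance term. De
Roeck, Maes \& Neto\v cn\'y~\cite{DMN} compare the entropies of ensembles for
noncommuting macroscopic observables. For interacting systems in a fixed charge
sector there are numerical and heuristic studies~\cite{YBK,JH,MAG}, but to our
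knowledge no quantitative theorem. Even the size of the error is in question.
Under an additional assumption, Murthy et al.~\cite{Mur} argued that a
non-Abelian symmetry can enlarge it from $N^{-1}$ to $N^{-1/2}$ when the total
spin is of order $\sqrt N$. They asked for observables that satisfy this
assumption.

More is known when only the energy is conserved; see
\cite{MAMW,BC,Tas,KS,DP}. These works allow sharp energy shells, and the rates
they give are not better than $N^{-1/2}$. The rate $N^{-1}$ is known for
classical spins at fixed magnetization. It is due to Cancrini \&
Martinelli~\cite{CM} for bounded discrete spins and to Kwon, Lee \&
Menz~\cite{KLM} for unbounded spins on a chain.

Our main result, Theorem~\ref{t_main}, is that $\omega$ and $\rho$ differ by
$O(1/N)$ on local observables whenever $\rho$ has exponentially decaying
correlations. It covers every compact connected group, and it applies to spin
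chains at all temperatures and to high temperatures in any dimension. No spatial
average is taken, and the rate cannot be improved. We deduce a weaker estimate
for sharp energy shells of bounded width (Corollary~\ref{c_shell}). We also show
that the anomalous scaling of~\cite{Mur} is absent from window averages
(Corollary~\ref{c_su2}), and we obtain a lattice version of a formula of Kang,
Lee \& Ooguri~\cite{KLO} (Corollary~\ref{c_klo}).

Let us describe the proof. As in~\cite{CM,KLM}, we write $\omega(A)-\rho(A)$ as
a quotient of Fourier integrals, split them into an inner and an outer part, and
treat the first order term separately. We integrate over the whole group against
a highest weight matrix coefficient. This avoids the cancellations that Weyl's
character formula produces near the walls of the Weyl chamber. The inner part is
handled by the method of cumulants~\cite{SS}.

The main difficulty is the outer part. Classically one conditions on a
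sublattice, as Dobrushin \& Tirozzi did~\cite{DT}, but this is not available for
a noncommuting Hamiltonian. For $SU(2)$ chains at high temperature,
Zeng~\cite{Zeng} bounds the characteristic function of the charges by a cluster
expansion. We use instead an integration by parts in the spirit of Malliavin
calculus~\cite{Nua}, which works at every temperature (Theorem~\ref{t_decay}).
It relies on quasi-local operators that annihilate the purified Gibbs state.
Annihilators of this state appear in~\cite{CFHL}, and the Gaussian filtering
that makes them bounded and quasi-local is taken from work on quantum Gibbs
samplers~\cite{CKG,CR}.

The following questions remain open.
\begin{itemize}
\item Does the rate $1/N$ hold for sharp energy shells?
\item Is the error linear in the size of the support of the observable, as in
the classical case?
\item What is the rate at a critical point?
\end{itemize}

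Section~\ref{s_setting} contains the setting and the results, and
Section~\ref{s_aux} collects auxiliary lemmas. In Section~\ref{s_main} we derive
Theorem~\ref{t_main} and its corollaries from two estimates on characteristic
functions. These are proved in Sections~\ref{s_decay} and~\ref{s_inner}.

\section*{Conventions and Notation}

\begin{itemize}
\item A constant is \emph{uniform} if it depends only on $d$, $G$, $u$, the
constants in the assumptions, upper bounds for $\beta$ and $|\mu|$, and the
parameters $M,s,k$ of the statement at hand. In particular it does not depend on
$\Lambda$, $\lambda$, $E$ or $F$.
\item The letters $c,C$ denote positive uniform constants, and $a\lesssim b$ or
$a=O(b)$ means $|a|\le Cb$. We write $O(N^{-\infty})$ for a term that is
$O(N^{-k})$ for every $k$.
\item We identify a state with its density matrix, so $\rho(Y)=\tr(\rho Y)$. We
set $\widetilde Y=Y-\rho(Y)$ and $|Y|^2=Y^*Y$.
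\item $\|Y\|$ is the operator norm, $\tr_0$ is the normalized trace, and
$\|Y\|_2^2=\tr_0|Y|^2$.
\item $\E_S$ is the normalized partial trace over the sites in $S$. Its values
are regarded as operators on the whole system.
\end{itemize}

\section{Setting and main results}\label{s_setting}

Let $\Lambda$ be a finite subset of $\mathbb Z^d$ or of a $d$-dimensional
discrete torus, with the $\ell^\infty$ distance and balls
$B(x,r)\subset\Lambda$. Put $N=|\Lambda|$. Each site carries a
finite-dimensional unitary representation $u$ of a compact connected Lie group
$G$ of dimension $n$. After passing to a finite cover, we may assume that $G$ is
the product of a torus and a simply connected group. We fix an invariant inner
product on $\fg$, a Cartan subalgebra $\ft$ and a set of positive roots. Write
\[
u(e^X)=e^{iJ(X)},\qquad Q(X)=\sum_{x\in\Lambda}J_x(X),\qquad
U(g)=u(g)^{\otimes\Lambda}.
\]
For $z=(t,X)\in\R\times\fg$ set $K_z=tH+Q(X)$. We assume the following.
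\begin{itemize}
\item[(A1)] $H=\sum_xh_x$, where $h_x$ is self-adjoint, supported in $B(x,R)$,
and $\|h_x\|\le h_*$. Moreover $[H,U(g)]=0$ for all $g\in G$.
\item[(A2)] There is $c_0>0$ such that $\|K_z-\E_xK_z\|_2\ge c_0|z|$ for all
$x\in\Lambda$ and all $z$.
\end{itemize}
Assumption (A2) says that energy and charges are linearly independent at each
site. Suppose that $G$ is semisimple and $J$ is injective. Then $H-\E_xH$ is
invariant and hence orthogonal to $J_x(X)$, so (A2) only requires
$\|H-\E_xH\|_2\ge c$. This holds for the Heisenberg model.

Let $\cZ$ be the group of all $g$ for which $u(g)$ is a scalar. By (A2) it is
finite. Being normal, it is central.

\begin{definition}[The non-Abelian thermal state]
For $\beta\ge0$ and $\mu\in\ft$ let
\[
\rho=\frac{e^{-\beta H+Q(\mu)}}{\tr e^{-\beta H+Q(\mu)}} .
\]
\end{definition}

Every element of $\fg$ is conjugate to one of $\ft$, so the restriction on $\mu$
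is harmless. Our last assumption is the decay of correlations.
\begin{itemize}
\item[(A3)] There are $C_0,\ell>0$ such that for all operators $Y,Y'$ with
disjoint supports $S,S'$,
\[
|\rho(YY')-\rho(Y)\rho(Y')|\le C_0^{|S|+|S'|}\,\|Y\|\,\|Y'\|\,
e^{-\dist(S,S')/\ell}.
\]
\end{itemize}

\begin{remark}
Assumption (A3) holds in any dimension when $\beta$ and $|\mu|$ are
small~\cite{KGKRE,FU}. For open chains it holds for all $\beta$ and $\mu$; see
\cite{BCP} and \cite[Corollary I.2]{BeCh}. These two references treat a set $S$
lying to the left of $S'$. The interlaced case follows by expanding $Y$ and $Y'$
in product bases and factorizing at each change between $S$ and $S'$.
\end{remark}

Let $\lambda$ be a dominant integral weight. Let $\pi_\lambda$ be the
corresponding irreducible representation, $d_\lambda$ its dimension and
$v_\lambda$ a unit highest weight vector. Thus
$\pi_\lambda(e^X)v_\lambda=e^{i\lambda(X)}v_\lambda$ for $X\in\ft$. We extend
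$\lambda$ by zero on $\ft^\perp$. Let $P_\lambda$ be the projection onto the
highest weight vectors of weight $\lambda$ for $U$. We call $\lambda$
\emph{admissible} if $\pi_\lambda(g)$ and $U(g)$ are the same scalar for every
$g\in\cZ$. If $\lambda$ is not admissible, then $P_\lambda=0$.

\begin{definition}[The microcanonical ensemble]
A \emph{$t_0$-window} is a nonnegative function $F(y)=\int e^{ity}\nu(dt)$,
where $\nu$ is a probability measure with $\nu(|t|>t_0)\le N^{-n-2}$. For
$E\in\R$ we set
\[
\omega=\frac{e^{-\beta H}F(H-E)P_\lambda}
{\tr\big(e^{-\beta H}F(H-E)P_\lambda\big)}
=\frac{\rho F(H-E)P_\lambda}{\tr\big(\rho F(H-E)P_\lambda\big)} .
\]
The two expressions agree because $Q(\mu)P_\lambda=\lambda(\mu)P_\lambda$. The
\emph{mismatch} $m\in\R\times\fg$ is defined by
\[
m\cdot z=tE+\lambda(X)-\rho(K_z),\qquad z=(t,X).
\]
\end{definition}

\begin{remark}
Three kinds of windows are of interest. The choice $F=1$ gives the Gibbs state
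of the sector. A Fej\'er kernel gives a window whose width does not depend on
$N$. Finally, $F(y)=e^{-y^2/2\Delta^2}$ is a window for
$\Delta\ge C\sqrt{\log N}$. In that case
\[
\omega\propto\exp\big(-(H-E+\beta\Delta^2)^2/2\Delta^2\big)P_\lambda
\]
is a Gaussian microcanonical ensemble without a Boltzmann factor.
\end{remark}

\begin{remark}
If $\mu$ is dominant, one can always achieve $|m|\le C$. Indeed, $\rho(Q(X))$
vanishes for $X\perp\ft$. Pairing each weight with its reflection in a positive
root shows that $\rho(Q(\cdot))$ is dominant. The admissible weights are the
dominant points in a coset of a lattice of full rank, so one of them lies within
bounded distance of $\rho(Q(\cdot))$.
\end{remark}

We can now state the main result.

\begin{theorem}[Equivalence of ensembles]\label{t_main}
Assume \textup{(A1)--(A3)} and fix $M,s\ge1$. There are uniform constants
$t_0,C,N_0$ with the following property. Let $N\ge N_0$, let $F$ be a
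$t_0$-window, let $\lambda$ be admissible, and suppose that $|m|\le M\sqrt N$.
Then $\omega$ is well defined, and every operator $A$ with $|\supp A|\le s$
satisfies
\[
|\omega(A)-\rho(A)|\le C\,\frac{1+|m|}{N}\,\|A\| .
\]
\end{theorem}

The sites in $\supp A$ may be arbitrarily far apart. Averaging over $G$ gives
the same bound for the ensemble on the whole $\lambda$-isotypic subspace, with
$\rho$ replaced by $\int U(g)\rho U(g)^*dg$.

\begin{remark}[Optimality]
Let $n\ge1$ and $|m|\le M$. Take a unit vector $X\in\ft$ and put
$j_x=J_x(X)-\rho(J_x(X))$. Since $Q(X)$ is sharp in $\omega$, the variance bound
\eqref{e_var} below gives
\[
\sum_{x,y}\big(\rho(j_xj_y)-\omega(j_xj_y)\big)\ge cN-M^2 .
\]
So for large $N$ the error is at least $c/N$ for some pair $x,y$.
\end{remark}

The second main result does not need (A3). With the bi-invariant distance on
$G$, put
\[
W_{t,g}=e^{itH}U(g),\qquad \theta(t,g)=\big(t^2+\dist(g,\cZ)^2\big)^{1/2}.
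\]

\begin{theorem}[Decay of the characteristic function]\label{t_decay}
Assume \textup{(A1)} and \textup{(A2)}. There is a uniform $t_0>0$, independent
of $k$ and $s$, such that for all $k\in\mathbb N$, $|t|\le t_0$, $g\in G$ and
$|\supp A|\le s$,
\[
|\rho(W_{t,g}A)|\lesssim\|A\|\,\big(1+\sqrt N\,\theta(t,g)\big)^{-k}.
\]
\end{theorem}

From now on $t_0$ is this constant. In the three corollaries below we assume
(A1)--(A3), $\lambda$ is admissible, and $N$ exceeds a uniform constant. The
first one concerns a genuine microcanonical subspace.

\begin{corollary}[Sharp energy shells]\label{c_shell}
Let $|m|\le M$. There is a uniform $\Delta_0$ such that for $\Delta\ge\Delta_0$
the projection $\Pi=\mathbf 1_{[E-\Delta,E+\Delta]}(H)P_\lambda$ is nonzero. If
$\bar A=N^{-1}\sum_xA_x$ with $\supp A_x\subset B(x,R)$ and $\|A_x\|\le1$, then
\[
\frac{\tr\big(\Pi\,|\bar A-\rho(\bar A)|^2\big)}{\tr\Pi}\le\frac{C_\Delta}{N},
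\]
where $C_\Delta$ is uniform apart from its dependence on $\Delta$.
\end{corollary}

Thus most vectors of any eigenbasis of the shell give $\bar A$ its non-Abelian
thermal value, up to $O(N^{-1/2})$.

Next let $G=SU(2)$. The spin-$j$ subspace factorizes as
$V_j\otimes\mathcal M_j$, and $\omega=|v_j\rangle\langle v_j|\otimes\omega'$ for
a state $\omega'$ on the multiplicity space $\mathcal M_j$. For a state $\eta$
on $V_j$ put $\omega_\eta=\eta\otimes\omega'$.

\begin{corollary}[Absence of anomalous corrections]\label{c_su2}
Let $G=SU(2)$, $\mu=0$, $j\le M\sqrt N$ and $|E-\rho(H)|\le M$. For every
$t_0$-window, every state $\eta$ on $V_j$ and $|\supp A|\le s$,
\[
|\omega_\eta(A)-\rho(A)|\lesssim\frac{1+|\eta(\mathbf S)|}{N}\,\|A\| ,
\]
where $\mathbf S$ is the total spin vector.
\end{corollary}

\begin{remark}
The example in~\cite{Mur} has $j$ of order $\sqrt N$ and $\eta(\mathbf S)=0$. It
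assumes that the diagonal reduced matrix elements of a local quadrupole operator
are of order $j/N$. The proof of Corollary~\ref{c_su2} shows that under (A3)
their window average is $O(1/N)$. We do not use the eigenstate thermalization
hypothesis, and we make no claim about individual eigenstates.
\end{remark}

\begin{corollary}[Weights of the sectors]\label{c_klo}
Let $G$ be simple, $\mu=0$ and $|\lambda|\le M\sqrt N$. Define $\chi$ by
$\rho(Q(X)^2)=\chi N|X|^2$. Then $c\le\chi\le C$, and the probability of the
$\lambda$-isotypic subspace under $\rho$ is
\[
\frac{|\cZ|}{\operatorname{vol}G}\Big(\frac{2\pi}{\chi N}\Big)^{n/2}
d_\lambda^2\,e^{-|\lambda|^2/2\chi N}\big(1+O(N^{-1/2})\big).
\]
\end{corollary}

\section{Auxiliary Lemmas}\label{s_aux}

\subsection{Windows and matrix coefficients}

Since $F$ is real, the measure $\nu$ is symmetric. Put
\[
\bar\nu(dz)=\nu(dt)\,dX,\qquad
w_N=N^{-n/2}\,\nu\big([-N^{-1/2},N^{-1/2}]\big).
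\]

\begin{lemma}\label{l_window}
We have $w_N\ge cN^{-(n+1)/2}$. For fixed $a>0$ and $k\ge0$,
\[
\int|z|^ke^{-aN|z|^2}\bar\nu(dz)\le C_{a,k}\,N^{-k/2}w_N .
\]
\end{lemma}

\begin{proof}
Let $h=N^{-1/2}$. The function $T(t)=(1-|t|/h)_+$ equals
$\int e^{ity}\psi(y)dy$ with $\psi\ge0$ integrable. Because $F\ge0$, for every
$b\in\R$,
\[
\int T(t-b)\,\nu(dt)=\int e^{-iby}\psi(y)F(y)\,dy
\le\int T\,d\nu\le\nu([-h,h]).
\]
Hence every interval of length $h$ has mass at most $2\nu([-h,h])$. Covering
$[-t_0,t_0]$ by such intervals gives the first claim. Covering $\R$ gives the
second.
\end{proof}

Let $\varphi_\lambda(g)=\langle v_\lambda,\pi_\lambda(g)v_\lambda\rangle$.

\begin{lemma}\label{l_coefficient}
There is a quadratic form $q_\lambda$ on $\fg$ with
$0\le q_\lambda(X)\le C|\lambda||X|^2$ such that, for $|X|\le c$,
\[
\varphi_\lambda(e^X)=
\exp\Big(i\lambda(X)-\tfrac12q_\lambda(X)+O(|\lambda||X|^3)\Big).
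\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_0+\sum_in_i\varpi_i$. Here $\lambda_0$ is a character of
the torus factor, the $\varpi_i$ are the fundamental weights, and
$0\le n_i\le C|\lambda|$. A tensor product of highest weight vectors is a
highest weight vector, so
\[
\varphi_\lambda(e^X)=e^{i\lambda_0(X)}\prod_i\varphi_{\varpi_i}(e^X)^{n_i}.
\]
In the vector $v_{\varpi_i}$, the self-adjoint generator associated with $X$ has
mean $\varpi_i(X)$ and some variance $q_i(X)\ge0$. Therefore
$\log\varphi_{\varpi_i}(e^X)=i\varpi_i(X)-\frac12q_i(X)+O(|X|^3)$. Take
$q_\lambda=\sum_in_iq_i$.
\end{proof}

\subsection{Locality and cumulants}

Let $\alpha_t(Y)=e^{itH}Ye^{-itH}$. The Lieb--Robinson bound~\cite{LR,NS} states
that, for a uniform $v\ge1$, every $Y$ supported in $B(x,4R)$ and every $Y'$
satisfy
\begin{equation}\label{e_lr}
\|[\alpha_t(Y),Y']\|\le C\|Y\|\|Y'\|
\min\big\{1,e^{v|t|-\dist(x,\supp Y')}\big\}.
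\end{equation}
We call an operator \emph{quasi-local at $x$} if it has the form
$\int\alpha_{t(a)}(Y_a)\,\gamma(da)$, where $\supp Y_a\subset B(x,4R)$,
$\|Y_a\|\le1$, and the complex measure $\gamma$ satisfies
$\int e^{|t(a)|}|\gamma|(da)\le C$. Such operators are uniformly bounded, and
their adjoints are again quasi-local at $x$.

\begin{lemma}\label{l_commutator}
If $T$ is quasi-local at $x$ and $T'$ is quasi-local at $x'$, then for every $A$
\[
\|[T,T']\|\lesssim e^{-c\dist(x,x')},\qquad
\|[T,A]\|\lesssim\|A\|\,e^{-c\dist(x,\supp A)}.
\]
\end{lemma}

\begin{proof}
Use $\min\{1,e^b\}\le e^{b/v}$ in \eqref{e_lr} and integrate. For the first
bound, note that
$\|[\alpha_t(Y),\alpha_{t'}(Y')]\|=\|[\alpha_{t-t'}(Y),Y']\|$.
\end{proof}

For $I\subset\{1,\dots,l\}$, let $Y_I$ be the product of the operators $Y_i$,
$i\in I$, in increasing order. The ordered cumulant is the following sum over
set partitions:
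\[
\kappa(Y_1,\dots,Y_l)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!
\prod_{I\in\mathcal P}\rho(Y_I).
\]
Write $\kappa_l(z)=\kappa(K_z,\dots,K_z)$ and
$\kappa_l^A(z)=\kappa(K_z,\dots,K_z,A)$, with $l$ copies of $K_z$ in both. In
particular, set
\[
\Sigma(z)=\kappa_2(z)=\rho(\widetilde K_z^2),\qquad
\kappa_A(z)=\kappa_1^A(z)=\rho(\widetilde K_z\widetilde A).
\]

\begin{lemma}\label{l_cumulant}
Assume \textup{(A3)} and $|\supp A|\le s$. Then for all $l\ge1$,
\[
\frac{|\kappa_l(z)|}{l!}\le N\big(Cl^{d+1}|z|\big)^l,\qquad
\frac{|\kappa^A_l(z)|}{l!}\le\|A\|\big(Cl^{d+1}|z|\big)^l .
\]
\end{lemma}

\begin{proof}
We have $K_z=\sum_xk_x$ with $k_x=th_x+J_x(X)$. By multilinearity,
$\kappa^A_l(z)$ is the sum of $\kappa(k_{x_1},\dots,k_{x_l},A)$ over all
$x_1,\dots,x_l$. Consider the $l+1$ vertices $\{x_1\},\dots,\{x_l\},\supp A$.
Let $r$ be the least integer for which joining vertices at distance at most $r$
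gives a connected graph. We claim that
\begin{equation}\label{e_cum}
|\kappa(k_{x_1},\dots,k_{x_l},A)|\le C^l\,l!\,|z|^l\|A\|\,e^{-r/\ell}.
\end{equation}
The sum $\sum_{\mathcal P}|\mathcal P|!$ counts ordered set partitions, so it is
at most $C^ll!$. This proves \eqref{e_cum} for $r\le2R$.

If $r>2R$, the operators split into two groups whose supports are at distance at
least $r-2R$. Replace every moment by the product of the corresponding moments
of the two groups. The cumulant then vanishes, as it does for independent
families. By (A3), each replacement changes a moment by at most
$C^le^{-r/\ell}$ times the product of the norms involved. Telescoping gives
\eqref{e_cum}.

By Cayley's formula, at most $(l+1)^{l-1}(s(2r+1)^d)^l$ tuples have a given
value of $r$. Since $\sum_r(2r+1)^{dl}e^{-r/\ell}\le(Cl)^{dl}$, the second bound
follows. For the first, let $k_{x_l}$ play the role of $A$ and sum over its $N$
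positions.
\end{proof}

\section{Proof of Theorem~\ref{t_main} and its corollaries}\label{s_main}

By Schur orthogonality,
$P_\lambda=d_\lambda\int_G\overline{\varphi_\lambda(g)}U(g)\,dg$, where $dg$ is
the Haar probability measure. Hence
\begin{equation}\label{e_fourier}
I(Y):=\frac{\tr\big(\rho F(H-E)P_\lambda Y\big)}{d_\lambda}
=\int_\R\int_Ge^{-itE}\,\overline{\varphi_\lambda(g)}\,
\rho(W_{t,g}Y)\,dg\,\nu(dt),
\end{equation}
and $\omega(A)-\rho(A)=I(\widetilde A)/I(1)$. We split the integral at
$\theta=r_N$, where
\[
r_N=N^{-\frac12+\frac1{8d+16}} .
\]
Note that $Nr_N^3\le1$. Theorem~\ref{t_decay} controls the outer part. The inner
part is controlled by the next statement.

\begin{proposition}\label{p_inner}
Assume \textup{(A1)} and \textup{(A3)}. For $|z|\le r_N$, $|\supp A|\le s$ and
$\|A\|\le1$,
\begin{align*}
\rho\big(e^{i\widetilde K_z}\big)
&=e^{-\Sigma(z)/2}\big(1+O(N|z|^3)\big)+O(N^{-\infty}),\\
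\rho\big(e^{i\widetilde K_z}\widetilde A\big)
&=e^{-\Sigma(z)/2}\big(i\kappa_A(z)+O(|z|^2+N|z|^4)\big)+O(N^{-\infty}).
\end{align*}
\end{proposition}

We prove Theorem~\ref{t_decay} in Section~\ref{s_decay} and
Proposition~\ref{p_inner} in Section~\ref{s_inner}.

\subsection{Proof of Theorem~\ref{t_main}}

We may assume $\|A\|\le1$. First we show that, for large $N$,
\begin{equation}\label{e_var}
cN|z|^2\le\Sigma(z)\le CN|z|^2,\qquad|\kappa_A(z)|\le C|z| .
\end{equation}
The upper bounds are contained in Lemma~\ref{l_cumulant}. By
Theorem~\ref{t_decay}, there is a uniform $L$ such that
$|\rho(e^{iK_z})|\le\frac12$ whenever $|z|=L/\sqrt N$. On the other hand,
\[
|\rho(e^{iK_z})|\ge\rho(\cos\widetilde K_z)\ge1-\tfrac12\Sigma(z).
\]
So $\Sigma\ge1$ on this sphere, and the lower bound follows by homogeneity.

The hypothesis on $m$ implies $|\lambda|\le CN$. Therefore the quadratic form
$\Gamma(z)=\Sigma(z)+q_\lambda(X)$ also lies between $cN|z|^2$ and $CN|z|^2$.
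Put $c_G=|\cZ|/\operatorname{vol}G$.

\begin{lemma}\label{l_expansion}
Under the assumptions of Theorem~\ref{t_main},
\begin{align}
I(1)&=c_G\int\cos(m\cdot z)\,e^{-\Gamma(z)/2}\,\bar\nu(dz)+O(w_NN^{-1/2}),
\label{e_den}\\
I(\widetilde A)&=c_G\int\kappa_A(z)\sin(m\cdot z)\,e^{-\Gamma(z)/2}\,
\bar\nu(dz)+O(w_NN^{-1}).\label{e_num}
\end{align}
Moreover, $I(1)\ge cw_N$ for large $N$.
\end{lemma}

\begin{proof}
In \eqref{e_fourier}, the region $|t|>t_0$ contributes $O(N^{-n-2})$. By
Theorem~\ref{t_decay}, the region where $|t|\le t_0$ and $\theta>r_N$
contributes $O(N^{-\infty})$. Both are $O(w_N/N)$ by Lemma~\ref{l_window}.

Since $\lambda$ is admissible, the integrand is invariant under multiplication
of $g$ by $\cZ$. The region $\theta\le r_N$ therefore contributes $|\cZ|$ times
the integral over $g=e^X$, $|z|\le r_N$. There we have $W_{t,g}=e^{iK_z}$ and
$dg=(1+O(|X|))\,dX/\operatorname{vol}G$. By Lemma~\ref{l_coefficient} and
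Proposition~\ref{p_inner}, the contributions to $I(1)$ and $I(\widetilde A)$
are, up to $O(N^{-\infty})$,
\begin{gather*}
c_G\int_{|z|\le r_N}e^{-im\cdot z-\Gamma(z)/2}
\big(1+O(|z|+N|z|^3)\big)\,\bar\nu(dz),\\
c_G\int_{|z|\le r_N}e^{-im\cdot z-\Gamma(z)/2}
\big(i\kappa_A(z)+O(|z|^2+N|z|^4)\big)\,\bar\nu(dz).
\end{gather*}
Lemma~\ref{l_window} bounds the error terms. Extending the main terms to all $z$
costs $O(N^{-\infty})$. Since $\bar\nu$ and $\Gamma$ are even and $\kappa_A$ is
linear, we obtain \eqref{e_den} and \eqref{e_num}.

For the lower bound, write $m=(m_0,m')$. Let $\phi$ be the centered Gaussian
density on $\R\times\fg$ with covariance $\Gamma$. By Fourier inversion in $X$,
the integral in \eqref{e_den} equals
\[
(2\pi)^n\int F(y)\,\phi(m_0+y,m')\,dy .
\]
Since $|m|\le M\sqrt N$, we have
$\phi(m_0+y,m')\ge cN^{-(n+1)/2}e^{-Cy^2/N}$. As $F\ge0$, the integral is at
least
\[
cN^{-(n+1)/2}\int F(y)e^{-Cy^2/N}dy
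=c'N^{-n/2}\int e^{-Nt^2/4C}\,\nu(dt)\ge c''w_N .\qedhere
\]
\end{proof}

In particular, $\omega$ is well defined. By \eqref{e_var} we have
$|\kappa_A(z)\sin(m\cdot z)|\le C|m||z|^2$. Hence \eqref{e_num} and
Lemma~\ref{l_window} give $|I(\widetilde A)|\lesssim(1+|m|)w_N/N$. Dividing by
$I(1)$ proves Theorem~\ref{t_main}.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c_shell}]
Take a smooth, even, nonzero function $\psi\ge0$ supported in $[-t_0/4,t_0/4]$.
Let $\nu$ have density $\zeta$ proportional to $(\psi*\psi)^2$. Then $F$ is
proportional to $\hat\psi^2*\hat\psi^2$. This function is strictly positive,
because $\hat\psi$ is real on $\R$ and has isolated zeros.

We have $y^2F(y)=-\int e^{ity}\zeta''(t)\,dt$. Arguing as in \eqref{e_fourier}
and using Theorem~\ref{t_decay}, we get
\[
I\big((H-E)^2\big)\lesssim\int_{|t|\le t_0}\int_G|\rho(W_{t,g})|\,dg\,dt
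\lesssim N^{-(n+1)/2}\lesssim I(1).
\]
Thus $\omega((H-E)^2)\le C$. By Chebyshev's inequality, $\omega(\Pi)\ge\frac12$
for $\Delta\ge\Delta_0$. The density matrix $\omega$ commutes with $\Pi$, and
its eigenvalues on the range of $\Pi$ are comparable up to a factor depending on
$\Delta$. Hence $\Pi/\tr\Pi\le C_\Delta\,\omega$. Finally, Theorem~\ref{t_main}
and (A3) give
\[
\omega\big(|\bar A-\rho(\bar A)|^2\big)
=\frac1{N^2}\sum_{x,y}\Big(\rho\big(\widetilde A_x^*\widetilde A_y\big)
+O(N^{-1})\Big)\lesssim\frac1N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_su2}]
Expand $A$ in a fixed basis of spherical tensor operators on its support. It
suffices to treat the components $T_a$ of one such operator, of bounded rank $k$
and bounded norm. The state $\rho$ is invariant, so $\rho(T_a)=0$ for $k\ne0$.

Compress $T_a$ to $V_j\otimes\mathcal M_j$ and take the partial expectation in
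$\omega'$. This gives a tensor operator $\hat T_a$ on $V_j$ with
$\omega_\eta(T_a)=\eta(\hat T_a)$. It vanishes unless $k$ is an integer with
$k\le2j$, which we now assume.

\emph{Case $k\ge2$.} By invariance, $\kappa_{T_0}=0$. So
Lemma~\ref{l_expansion} gives $\omega(T_0)=O(1/N)$. By the Wigner--Eckart
theorem, $\|\hat T_a\|\le|\omega(T_0)|/|\langle jj;k0|jj\rangle|$. The
Clebsch--Gordan coefficient satisfies
\[
|\langle jj;k0|jj\rangle|^2=\prod_{i=0}^{k-1}\frac{2j-i}{2j+2+i}
\ge(2k+1)^{-k}.
\]
Hence $\omega_\eta(T_a)=O(1/N)$.

\emph{Case $k=1$.} Here $\hat T_a=j^{-1}\omega(T_0)S_a$, where the $S_a$ are the
spherical components of $\mathbf S$. Theorem~\ref{t_main} gives
$\omega(T_0)=O(j/N)$, so $\omega_\eta(T_a)=O(|\eta(\mathbf S)|/N)$.

\emph{Case $k=0$.} Here $\omega_\eta(T_0)=\omega(T_0)$. By invariance,
$\kappa_{T_0}(t,X)$ does not depend on $X$, and $\Gamma(t,X)$ is even in $X$. In
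\eqref{e_num} we may therefore replace $\sin(m\cdot z)$ by
$\sin(m_0t)\cos\lambda(X)$, which is bounded by $M|t|$. It follows that
$\omega(T_0)-\rho(T_0)=O(1/N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_klo}]
An invariant quadratic form on a simple Lie algebra is a multiple of $|X|^2$.
So $\chi$ is well defined, and it is bounded above and below by \eqref{e_var}.
Take $F=1$ and $E=\rho(H)$. By invariance of $\rho$, the probability in question
is $d_\lambda\rho(P_\lambda)=d_\lambda^2I(1)$. Now evaluate the Gaussian
integral in \eqref{e_den}, using $q_\lambda(X)\le C\sqrt N|X|^2$.
\end{proof}

\section{Proof of Theorem~\ref{t_decay}}\label{s_decay}

Write $W=W_{t,g}$ and $\theta=\theta(t,g)$. We may assume $\theta>0$ and
$\|A\|\le1$. We regard $\rho(WA)$ as an inner product of two vectors in a
doubled system. One of them will be an eigenvector of an extensive operator $B$,
with eigenvalue $-N\theta$. On the other, the $k$-th power of $B^*$ will have
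norm $O(N^{k/2})$.

\subsection{Filtered operators}

Let $\Lambda_x=B(x,2R)$. We write $\av$ for the average over the generalized
Pauli unitaries $O$ on $\Lambda_x$, so that $\av O^*YO=\E_{\Lambda_x}Y$. The
modular flow of $\rho$ is
\[
\sigma_\tau(Y)=\rho^{i\tau}Y\rho^{-i\tau}
=\alpha_{-\beta\tau}\big(U(e^{\tau\mu})\,Y\,U(e^{-\tau\mu})\big).
\]
Let $f$ be the centered Gaussian density with variance $\varepsilon^2$, where
$\varepsilon$ is chosen below. Define
\[
O^+=\int f(\tau)\,\sigma_\tau(O)\,d\tau,\qquad
O^-=\int f(\tau-i/2)\,\sigma_\tau(O)\,d\tau .
\]
Shifting the contour gives $\sigma_{i/2}(O^+)=O^-$, that is,
\begin{equation}\label{e_kms}
O^+\rho^{1/2}=\rho^{1/2}O^- .
\end{equation}
Since $|f(\tau-i/2)|=e^{1/8\varepsilon^2}f(\tau)$, both $O^+$ and $O^-$ are
quasi-local at $x$. Put
\[
D_O=\frac{W^*O^+W-O^+}{\theta},\qquad \mathsf G_x=\av|D_O|^2 .
\]

\begin{lemma}\label{l_gram}
There are uniform $\varepsilon,t_0>0$ such that, for $|t|\le t_0$, every $D_O$
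is quasi-local at $x$ and $\mathsf G_x\ge c\mathbf 1$.
\end{lemma}

\begin{proof}
We use two elementary facts. First, by Minkowski's inequality,
\begin{equation}\label{e_mink}
\av|Y_O|^2\ge a^2\ \text{ and }\ \max_O\|Y'_O-Y_O\|\le\frac a2
\quad\Longrightarrow\quad\av|Y'_O|^2\ge\frac{a^2}4 .
\end{equation}
Second, if $Y$ is supported in $B(x,4R)$, then
\begin{equation}\label{e_move}
\|\sigma_\tau(Y)-Y\|\le C|\tau|\|Y\|,\qquad
\|e^{-iK_z}Ye^{iK_z}-Y\|\le C|z|\|Y\|,
\end{equation}
because only boundedly many terms of the generators fail to commute with $Y$. In
the norm estimates below, $C$ does not depend on $\varepsilon$, $t_0$ or the
small parameter $\delta$.

\emph{Case 1: $\theta\le\delta$.} Up to a phase, $W=e^{iK_z}$ with $z=(t,X)$ and
$|z|=\theta$. We have $\sigma_{-\tau}(K_z)=K_{z(\tau)}$, where
$z(\tau)=(t,\operatorname{Ad}_{e^{-\tau\mu}}X)$. This vector satisfies
$|z(\tau)|=\theta$ and $|z(\tau)-z|\le C|\tau|\theta$. Differentiating
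$e^{-iaK_z}O^+e^{iaK_z}$ in $a$ gives
\[
D_O=-\frac i\theta\int_0^1\!\!\int f(\tau)\,e^{-iaK_z}\,
\sigma_\tau\big([K_{z(\tau)},O]\big)\,e^{iaK_z}\,d\tau\,da .
\]
The commutator $[K_{z(\tau)},O]$ is supported in $B(x,4R)$ and has norm at most
$C\theta$. Hence $D_O$ is quasi-local at $x$. Moreover, by \eqref{e_move},
\begin{equation}\label{e_case1}
\big\|D_O+i\theta^{-1}[K_z,O]\big\|\le C(\varepsilon+\delta).
\end{equation}

Let $K'=K_z-\E_{\Lambda_x}K_z$. Then $|[K_z,O]|^2=(O^*K'O-K')^2$ and
$\E_{\Lambda_x}K'=0$, so
\[
\av|[K_z,O]|^2=K'^2+\E_{\Lambda_x}(K'^2)\ge\E_{\Lambda_x}(K'^2).
\]
Split $K'=K^{(1)}+K^{(2)}$ with $K^{(1)}=K_z-\E_xK_z$. The operator $K^{(2)}$
acts trivially at $x$, and $\E_xK^{(1)}=0$. So the cross terms in
$\E_{\Lambda_x}(K'^2)$ vanish. Since $K^{(1)}$ is supported in $\Lambda_x$,
assumption (A2) gives
\[
\E_{\Lambda_x}(K'^2)\ge\E_{\Lambda_x}\big((K^{(1)})^2\big)
=\|K^{(1)}\|_2^2\,\mathbf 1\ge c_0^2\theta^2\,\mathbf 1 .
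\]
Fix $\delta$ so small that the right side of \eqref{e_case1} is at most $c_0/2$
for all $\varepsilon\le\delta$. Then \eqref{e_mink} yields
$\mathsf G_x\ge c_0^2/4$.

\emph{Case 2: $\theta>\delta$.} Now quasi-locality of $D_O$ is immediate. We
require $t_0\le\delta/2$, so that $\dist(g,\cZ)\ge\delta/2$. Let
$V=u(g)^{\otimes\Lambda_x}$ and $Y_O=U(g)^*OU(g)-O=V^*OV-O$. Then
\[
\av|Y_O|^2=2-(\tr_0V)\,V^*-\overline{(\tr_0V)}\,V\ge2-2|\tr_0u(g)|\ge a^2 .
\]
Here $a>0$ is uniform by compactness, since $|\tr_0u(g)|=1$ only for $g\in\cZ$.
By \eqref{e_move}, $\|\theta D_O-Y_O\|\le C(\varepsilon+t_0)$. Choose
$\varepsilon\le\delta$ and $t_0\le\delta/2$ so small that this is at most $a/2$.
Since $\theta\le C$, the claim follows from \eqref{e_mink}.
\end{proof}

\subsection{Integration by parts}

We work in the Hilbert space of operators, with
$\langle Y,Y'\rangle=\tr(Y^*Y')$. Let $\mathsf L(Y)$ and $\mathsf R(Y)$ denote
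left and right multiplication by $Y$. The vectors $\Psi=\rho^{1/2}$ and
$\Psi'=W^*\rho^{1/2}$ have norm one, and
\[
\rho(WA)=\langle\Psi',\mathsf L(A)\Psi\rangle .
\]
By \eqref{e_kms}, the operator $b_O=\mathsf L(O^+)-\mathsf R(O^-)$ annihilates
$\Psi$. Therefore
\[
\mathsf L(W^*)\,b_O\,\mathsf L(W)=b_O+\theta\,\mathsf L(D_O)
\]
annihilates $\Psi'$. Define
\[
B_x=\mathsf L(\mathsf G_x^{-1})\,\av\big(\mathsf L(D_O^*)\,b_O\big),\qquad
B=\sum_{x\in\Lambda}B_x .
\]
Then $B_x\Psi=0$ and $B_x\Psi'=-\theta\Psi'$. So $B\Psi'=-N\theta\Psi'$, and
\begin{equation}\label{e_ibp}
(N\theta)^k|\rho(WA)|=|\langle B^k\Psi',\mathsf L(A)\Psi\rangle|
\le\|(B^*)^k\,\mathsf L(A)\Psi\| .
\end{equation}

\begin{lemma}\label{l_moment}
We have $\|(B^*)^k\,\mathsf L(A)\Psi\|^2\lesssim N^k$.
\end{lemma}

\begin{proof}
Let $S=\supp A$. By Lemma~\ref{l_gram}, $\|B_x\|\le C$. Left and right
multiplications commute, and
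$[\mathsf G_x^{-1},Y]=-\mathsf G_x^{-1}[\mathsf G_x,Y]\mathsf G_x^{-1}$. Hence
Lemma~\ref{l_commutator} and the Leibniz rule give
\begin{equation}\label{e_bcomm}
\|[B_x^\#,B_y^\#]\|\lesssim e^{-c\dist(x,y)},\qquad
\|[B_x^\#,\mathsf L(A)^\#]\|\lesssim e^{-c\dist(x,S)},
\end{equation}
where each $\#$ denotes either the operator or its adjoint. The squared norm in
the lemma is the sum, over $x_1,\dots,x_{2k}\in\Lambda$, of
\begin{equation}\label{e_term}
\big\langle\Psi,\ \mathsf L(A)^*\,B_{x_1}\cdots B_{x_k}\,
B^*_{x_{k+1}}\cdots B^*_{x_{2k}}\,\mathsf L(A)\Psi\big\rangle .
\end{equation}
Let $r=\max_i\dist\big(x_i,S\cup\{x_j:j\ne i\}\big)$, and let $i$ attain the
maximum. If $i\le k$, commute $B_{x_i}$ to the right until it annihilates
$\Psi$. If $i>k$, commute $B^*_{x_i}$ to the left. By \eqref{e_bcomm}, the term
\eqref{e_term} is $O(e^{-cr})$.

It remains to count the tuples with a given $r$. Join two indices if their sites
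are at distance at most $r$. Each connected component either has a site within
distance $r$ of $S$, or contains at least two indices. So at most $k$ components
can be placed freely, and there are $O(N^k(1+r)^{2kd})$ tuples. Summing over $r$
proves the lemma.
\end{proof}

By \eqref{e_ibp} and Lemma~\ref{l_moment},
$|\rho(WA)|\lesssim(\sqrt N\theta)^{-k}$. Together with $|\rho(WA)|\le1$, this
proves Theorem~\ref{t_decay}.\qed

\section{Proof of Proposition~\ref{p_inner}}\label{s_inner}

We may assume that $N$ is large. Fix a unit vector $\hat z\in\R\times\fg$ and
write $K=\widetilde K_{\hat z}$. Put
\[
p=\lfloor N^{1/(2d+4)}\rfloor,\qquad y_0=\sqrt{p/N}.
\]
Then $p^{d+1}y_0\to0$ and $r_N/y_0\to0$ as $N\to\infty$. Define the polynomials
\[
\Phi(y)=\sum_{l=2}^{2p}\kappa_l(\hat z)\frac{(iy)^l}{l!},\qquad
\Phi_A(y)=\sum_{l=1}^{2p}\kappa^A_l(\hat z)\frac{(iy)^l}{l!}.
\]
For complex $|y|\le y_0$ and $l\le2p$, the quantity $Cl^{d+1}|y|$ in
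Lemma~\ref{l_cumulant} is at most $\frac12$. That lemma therefore gives
\begin{equation}\label{e_poly}
\Phi(y)=-\tfrac12\Sigma(\hat z)y^2+O(N|y|^3),\qquad
\Phi_A(y)=i\kappa_A(\hat z)y+O(|y|^2).
\end{equation}
In particular, $e^\Phi$ and $\Phi_Ae^\Phi$ are bounded by $e^{Cp}$ on the disk
$|y|\le y_0$. By Cauchy's estimate, their Taylor coefficients of order $l$ are
at most $e^{Cp}y_0^{-l}$.

By the relation between moments and cumulants, $\rho(e^{iyK})$ and
$e^{\Phi(y)}$ have the same Taylor coefficients up to order $2p$. The same is
true of $\rho(e^{iyK}\widetilde A)$ and $\Phi_A(y)e^{\Phi(y)}$. The coefficient
of order $2p$ shows that
\[
\rho(K^{2p})\le(2p)!\,e^{Cp}y_0^{-2p}.
\]

Now let $y$ be real with $|y|\le r_N$, and let $Y$ be $1$ or $\widetilde A$. The
Taylor polynomial of degree $p-1$ approximates $e^{ia}$ within $|a|^p/p!$ for
real $a$. By the Cauchy--Schwarz inequality for the state $\rho$, the function
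$\rho(e^{iyK}Y)$ differs from its Taylor polynomial of degree $p-1$ by at most
\[
\|Y\|\,\frac{|y|^p}{p!}\,\rho(K^{2p})^{1/2}\le e^{Cp}\,(r_N/y_0)^p\le e^{-p}.
\]
Here we used $(2p)!\le4^p(p!)^2$. By Cauchy's estimate, the Taylor remainders of
$e^\Phi$ and $\Phi_Ae^\Phi$ obey the same bound. Consequently,
\[
\rho(e^{iyK})=e^{\Phi(y)}+O(N^{-\infty}),\qquad
\rho(e^{iyK}\widetilde A)=\Phi_A(y)e^{\Phi(y)}+O(N^{-\infty}).
\]
Insert \eqref{e_poly} with $z=y\hat z$ and use $N|z|^3\le1$. This proves
Proposition~\ref{p_inner}.\qed

\end{document}
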